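\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ext}{\mathrm{d}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gE}{g_{\rm E}}
\newcommand{\AYM}{A_{\rm YM}}

\begin{document}

\title{Einstein \& Yang--Mills on a Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blitz, Gover, Kopi\'nski and Waldron proved that a Yang--Mills connection on an Einstein manifold of even dimension at least four obeys the conformal Yang--Mills condition. We derive this from two conformal transformation laws, each applied once to a Riemannian cylinder. The bulk solution we use is known; the simplification is in its verification, which needs no tractors, gauge choice, energy functional or recursion. We also show that the conclusion survives taking the product with an arbitrary Riemannian manifold, provided the total dimension is even. Such products need not be conformally Einstein.
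\end{abstract}

\maketitle

\section{Introduction}

A connection $A$ on a vector bundle $VM$ over a Riemannian manifold $(M^n,g)$ is called {\it Yang--Mills} when its curvature $F$ is divergence free, that is, when the current
$$
j_b[g,A]:=\nabla^aF_{ab}
$$
vanishes. This condition is conformally invariant only for $n=4$. An invariant replacement of higher order was given for $n=6$ by Gover, Peterson and Sleigh~\cite{GPS}, and for all even $n\geq4$ by Gover, Latini, Waldron and Zhang~\cite{GLWZ}. The latter is defined holographically, as follows.

View $M$ as the boundary of a collar $X=[0,\varepsilon)\times M$. A {\it filling} of $(M,g)$ consists of a defining function $s$ for $M$ and a metric $g_+$ on the interior of $X$, such that $s^2g_+$ extends to a smooth metric on $X$ inducing $g$ on $M$, and the Schouten tensor of $g_+$ obeys
\begin{equation}\label{filling}
P^{g_+}+\tfrac12\, g_+=\cO(s^{n-2})\, .
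\end{equation}
An {\it admissible extension} of $A$ is a smooth connection $\bm A$ over $X$ that restricts to $A$ on $M$ and obeys $j[g_+,\bm A]=\cO(s^{n-2})$.

\begin{theorem}[from~\cite{FG,GLWZ}]\label{defk}
Let $n\geq4$ be even. Then fillings and admissible extensions exist, and the endomorphism-valued $1$-form
\begin{equation}\label{k}
k[g,A]:=\big(s^{2-n}j[g_+,\bm A]\big)\big|_{TM}
\end{equation}
does not depend on which are chosen. It is locally determined by $g$ and $A$, and $k[\Omega^2g,A]=\Omega^{2-n}k[g,A]$ for every positive function $\Omega$.
\end{theorem}

\noindent
Equation~\eqref{k} is the definition of the {\it conformal Yang--Mills current}, and $k=0$ is the {\it conformal Yang--Mills condition}. Our subject is the following result of Blitz, Gover, Kopi\'nski and Waldron~\cite[Theorem 1.4]{BGKW}.

\begin{theorem}\label{main}
Let $n\geq4$ be even, let $\gE$ be an Einstein metric on $M^n$, and let $\AYM$ be a connection on any vector bundle over $M$ that is Yang--Mills for~$\gE$. Then
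$$
k[\gE,\AYM]=0\, .
$$
\end{theorem}

For $n\leq8$ this can be read off from explicit formul\ae; see~\cite[Remark 6.22]{GM}. The general proof in~\cite{BGKW} expresses $k$ through a conformal Laplacian power acting on a curvature tractor, and then contracts with the parallel scale tractor of $\gE$. The shortest earlier argument we know is contained in Jiang's proof of~\cite[Theorem 2.1]{Jiang}, whose aim is to compute a Hessian. Jiang takes the explicit warped product filling of an Einstein metric~\cite[Chapter 7]{FG}, varies the bulk action in radial gauge, turns the tangential equation into a recursion, and treats the normal equation separately. He then observes that the constant extension of $\AYM$ is a solution. Graham and Reichert had used constant extensions in the same way for minimal submanifolds~\cite[Proposition 4.5]{GR}, and B\'erard has a parallel argument for harmonic maps~\cite[Proposition 3.7]{Berard}.

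\medskip
\noindent
We take up two questions:
\begin{enumerate}[(i)]
\item\label{q1} How little is needed to prove Theorem~\ref{main}?
\item\label{q2} Does the underlying mechanism require an Einstein metric in the conformal class?
\end{enumerate}

Our answer to Question~(\ref{q1}) uses the same filling and the same extension as~\cite{Jiang}, and we claim no novelty for either. The gain is in the verification. We present the filling as a rescaling of the Riemannian cylinder $\ext t^2+\gE$. The Einstein and Yang--Mills equations then follow, in one line each, from the rescaling laws for $P$ and $j$. The radial gauge, the action and its trace form, the recursion and the separate normal equation all drop out, and $n=4$ is covered along with the other dimensions.

The same argument shows that the answer to Question~(\ref{q2}) is no. We have not seen the next statement elsewhere.

\begin{theorem}\label{product}
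Let $\AYM$ be a Yang--Mills connection on an Einstein manifold $(N,\gE)$, and let $(B,h)$ be any Riemannian manifold such that $\dim B+\dim N$ is even and at least four. Then, with $\pi:B\times N\to N$ the projection,
$$
k[h+\gE,\pi^*\AYM]=0\, .
$$
\end{theorem}

\noindent
By conformal covariance, the same holds for every warped product $h+f^2\gE$ with $0<f\in C^\infty(B)$.

The rescaling laws are collected in Section~\ref{rescaling}. Both theorems are proved in Section~\ref{holography}; the proof of Theorem~\ref{main} comes first and uses nothing that follows it.

\subsection{House rules}

All structures are smooth, metrics are Riemannian and manifolds are connected. We use abstract indices, and $\nabla$ denotes the Levi-Civita connection, coupled to the bundle connection where appropriate. In dimension $d\geq3$, with $R$ the scalar curvature,
$$
P^g:=\frac1{d-2}\Big(\Ric^g-\frac{R}{2(d-1)}\,g\Big)\, .
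$$
A metric is {\it Einstein} if its Ricci tensor is a constant multiple of it. For $d\geq3$ this is equivalent to the vanishing of the trace-free part of $P$. We write $\cO(s^\ell)$ for $s^\ell$ times a tensor that is smooth up to the boundary. Metrics and functions on a factor of a product are identified with their pullbacks. Since $k$ is local, we shrink $M$ and $\varepsilon$ whenever convenient.

\section{Rescaling Calculus}\label{rescaling}

Let $\bar g$ be a metric and $\sigma$ a positive function on a manifold of dimension $d\geq3$, and let $\bm A$ be a connection with curvature $\bm F$. Then
\begin{align}
P^{\sigma^{-2}\bar g}&=P^{\bar g}+\sigma^{-1}\nabla\ext\sigma-\tfrac12\,\sigma^{-2}|\ext\sigma|^2\,\bar g\, ,\label{Plaw}\\[1mm]
j[\sigma^{-2}\bar g,\bm A]&=\sigma^2j[\bar g,\bm A]-(d-4)\,\sigma\,\iota_{\nabla\sigma}\bm F\, ,\label{jlaw}
\end{align}
where the right hand sides are computed with $\bar g$. Both laws are standard. The first is the rescaling law for the Ricci tensor~\cite[Theorem 1.159]{Besse}, rewritten for~$P$. For the second, note that in coordinates
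$$
j^b=|\bar g|^{-1/2}\big(\partial_a+[\bm A_a,\,\cdot\,]\big)\big(|\bar g|^{1/2}\bm F^{ab}\big)\, ,
$$
and that the rescaling multiplies $|\bar g|^{1/2}\bm F^{ab}$ by $\sigma^{4-d}$.

\begin{lemma}\label{pull}
Let $\pi:Y\times N\to N$ be the projection of a Riemannian product with metric $\bar h+g$. For any positive function $\sigma$ on $Y$ and any connection $A$ over $N$,
$$
j[\sigma^{-2}(\bar h+g),\pi^*A]=\sigma^2\,\pi^*j[g,A]\, .
$$
\end{lemma}

\begin{proof}
The curvature of $\pi^*A$ is $\pi^*F$. On a Riemannian product $\nabla\pi^*F=\pi^*\nabla F$, so the first term in Equation~\eqref{jlaw} is $\sigma^2\pi^*j[g,A]$. The second vanishes because $\nabla\sigma$ is tangent to $Y$.
\end{proof}

\section{Cylinder Holography}\label{holography}

By the definition of $k$, it suffices to exhibit one filling and one extension whose current vanishes.

\begin{proof}[Proof of Theorem~\ref{main}]
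Write $\Ric^{\gE}=(n-1)\lambda\,\gE$, and let $s(t)$ solve
$$
\ddot s=\lambda s\, ,\qquad s(0)=0\, ,\qquad \dot s(0)=1\, ,
$$
so that $\dot s^2-\lambda s^2=1$. On $X=[0,\varepsilon)\times M$ put
$$
\bar g:=\ext t^2+\gE\, ,\qquad g_+:=s^{-2}\bar g\, .
$$
The cylinder has $\Ric^{\bar g}=(n-1)\lambda\,\gE$, whence $P^{\bar g}=\frac\lambda2(\gE-\ext t^2)$. Also $\nabla\ext s=\lambda s\,\ext t^2$. So Equation~\eqref{Plaw} gives
$$
P^{g_+}=\frac\lambda2\,(\gE-\ext t^2)+\lambda\,\ext t^2-\frac{\dot s^2}{2s^2}\,\bar g
=\frac{\lambda s^2-\dot s^2}{2s^2}\,\bar g=-\frac12\,g_+\, ,
$$
and $g_+$ is a filling. By Lemma~\ref{pull}, with $\pi:X\to M$ the projection,
$$
j[g_+,\pi^*\AYM]=s^2\,\pi^*j[\gE,\AYM]=0\, .
$$
Thus $\pi^*\AYM$ is an admissible extension, and Equation~\eqref{k} gives $k[\gE,\AYM]=0$.
\end{proof}

We now turn to Theorem~\ref{product}. Here the filling has no closed formula in general, but Lemma~\ref{pull} needs only its shape.

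We use the Fefferman--Graham construction in the following form; see~\cite[Section 2]{GH}. Every $(M^n,g)$ with $n\geq4$ even has a filling
\begin{equation}\label{normal}
g_+=s^{-2}(\ext s^2+g_s)\, ,\qquad g_s=g+s\gamma_1+\cdots+s^{n-1}\gamma_{n-1}\, ,
\end{equation}
and this obeys
\begin{multline}\label{FGeq}
s\,g_s''-(n-1)g_s'-(\tr g_s')\,g_s-s\,g_s'g_s^{-1}g_s'\\
+\tfrac s2(\tr g_s')\,g_s'-2s\Ric^{g_s}=\cO(s^{n-1})\, .
\end{multline}
Primes denote $s$-derivatives and the traces are taken with $g_s$. The next lemma says that this construction respects Einstein fibers. That idea also underlies the weighted ambient metric of Case and Khaitan~\cite{CK}.

\begin{lemma}\label{shape}
Let $g=h+\gE$ be as in Theorem~\ref{product}. Let $\cW$ be the space of tensors $b+\phi\,\gE$, where $b$ is a symmetric $2$-tensor on $B$ and $\phi\in C^\infty(B)$. Then every coefficient $\gamma_m$ in Equation~\eqref{normal} lies in $\cW$.
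\end{lemma}

\begin{proof}
Let $\Ric^{\gE}=\mu\,\gE$ and $p=\dim N$. A metric in $\cW$ is a warped product $b+f^2\gE$. Its Ricci tensor is
$$
\Ric^b-p f^{-1}\nabla\ext f+\big(\mu-f\,\nabla^a\nabla_af-(p-1)|\ext f|^2\big)\gE\, ,
$$
with derivatives and norms those of $b$~\cite[Corollary 7.43]{ONeill}, and so again lies in~$\cW$. The other operations in Equation~\eqref{FGeq} also preserve $\cW$: its elements are block diagonal, and their traces are functions on $B$.

Now let $1\leq m\leq n-1$ and suppose that $\gamma_1,\ldots,\gamma_{m-1}\in\cW$. Evaluate the left hand side of Equation~\eqref{FGeq} on $g+s\gamma_1+\cdots+s^{m-1}\gamma_{m-1}$, and call the coefficient of $s^{m-1}$ in the result $T_m$. By the previous paragraph, $T_m\in\cW$. At order $s^{m-1}$, Equation~\eqref{FGeq} reads
$$
m\big[(n-m)\gamma_m+(\tr_g\gamma_m)\,g\big]=T_m\, .
$$
Hence
$$
\gamma_m=\frac1{m(n-m)}\Big(T_m-\frac{\tr_gT_m}{2n-m}\,g\Big)\in\cW\, .\qedhere
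$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
By Lemma~\ref{shape}, $g_s=h_s+\phi\,\gE$, where $h_s$ is a family of metrics on $B$ and $\phi$ is a positive function on $[0,\varepsilon)\times B$. Therefore
$$
g_+=\sigma^{-2}(\bar h+\gE)\, ,\qquad \sigma:=s\,\phi^{-1/2}\, ,\qquad \bar h:=\phi^{-1}(\ext s^2+h_s)\, .
$$
Apply Lemma~\ref{pull} with $Y=(0,\varepsilon)\times B$. It shows that the pullback of $\AYM$ to $X$ has vanishing current for $g_+$, so $k=0$ by Equation~\eqref{k}.
\end{proof}

\begin{remark}
The proofs above rely on Theorem~\ref{defk} to know that $k$ is well defined, as does the statement of Theorem~\ref{main}. For completeness we recall why the choices in Equation~\eqref{k} do not matter; compare~\cite{GLWZ}.

After a diffeomorphism fixing $M$, any two filling metrics differ by $\cO(s^{n-2})$ \cite[Theorem 2.1]{GH}. By Equation~\eqref{jlaw}, this changes the current by $\cO(s^{n+1})$. The defining function is fixed by $g$ up to a factor equal to $1$ along $M$. So we may use the filling~\eqref{normal}.

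Parallel transport along the $s$-lines turns an extension into a family $A_s$ of connections on $VM$, with $A_0=A$ and $\iota_{\partial_s}\bm F=A_s'$. Suppose two such families differ by $s^ma$, with $a$ smooth and $m\geq1$. By Equation~\eqref{jlaw} with $d=n+1$, their currents differ by
$$
\big[m(m-1)-(n-3)m\big]s^ma+\cO(s^{m+1})=m(m-n+2)\,s^ma+\cO(s^{m+1})\, .
$$
If both are admissible and $m<n-2$, this forces $a|_M=0$. So we may take $m=n-2$, and then the currents agree modulo $\cO(s^{n-1})$.
\end{remark}

\subsection{Examples}

The converse of Theorem~\ref{main} fails; see~\cite{BGKW} for $n=6$ and~\cite{Jiang} for compact examples in all even $n\geq6$. The cylinder gives a quick flat example.

\begin{example}
On Euclidean space $(\mathbb R^n,\delta)$ with $n\geq6$ even, the line bundle connection $A=x_1^2\,\ext x_2$ has $j[\delta,A]=2\,\ext x_2\neq0$. Take $g_+=s^{-2}(\ext s^2+\delta)$ and
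$$
\bm A=\Big(x_1^2+\frac{s^2}{n-4}\Big)\ext x_2\, .
$$
Equation~\eqref{jlaw} gives
$$
j[g_+,\bm A]=s^2\Big(2+\frac2{n-4}\Big)\ext x_2-(n-3)\,\frac{2s^2}{n-4}\,\ext x_2=0\, ,
$$
so $k[\delta,A]=0$.
\end{example}

Our second example shows that Theorem~\ref{product} reaches conformal classes to which Theorem~\ref{main} does not apply.

\begin{example}
The Levi-Civita connection of the unit sphere $S^2$ has parallel curvature, so it is Yang--Mills. Its pullback is therefore conformal Yang--Mills on $B\times S^2$ for every metric on any $B$ of positive even dimension.

For flat $B=\mathbb R^{n-2}$, this product is nowhere conformally Einstein. Indeed its Cotton tensor vanishes, as does that of any Einstein metric. By the rescaling law for the Cotton tensor, an Einstein rescaling $\Omega^2g$ must then obey $W_{abcd}\nabla^d\Omega=0$, where $W$ is the Weyl tensor. In an orthonormal frame adapted to the product, $W$ is diagonal on the bivectors $e_i\wedge e_j$. Its value on planes meeting both factors is $-\frac{n-3}{(n-1)(n-2)}\neq0$. Hence $\Omega$ is constant, which is impossible because the product metric is not Einstein.
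\end{example}

The Einstein hypothesis on $N$ in Theorem~\ref{product} cannot be dropped. In~\cite[Section 3.1]{BGKW} there is a Yang--Mills connection with $k\neq0$, and it is pulled back to $\mathbb R^4\times N$ from a surface $N$ of non-constant curvature.

\begin{thebibliography}{99}

\bibitem{Berard}
V. B\'erard, Les applications conforme-harmoniques, {\it Canad. J. Math.} 65, 266--298, 2013; arXiv:1203.5512.

\bibitem{Besse}
A.~L. Besse, {\it Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{BGKW}
S. Blitz, A.~R. Gover, J. Kopi\'nski and A. Waldron, Einstein and Yang--Mills implies conformal Yang--Mills, arXiv:2601.09975, 2026.

\bibitem{CK}
J.~S. Case and A. Khaitan, The weighted ambient metric, {\it SIGMA} 18, 086, 2022.

\bibitem{FG}
C. Fefferman and C.~R. Graham, {\it The Ambient Metric}, Annals of Mathematics Studies 178, Princeton University Press, 2012.

\bibitem{GLWZ}
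A.~R. Gover, E. Latini, A. Waldron and Y. Zhang, Conformally compact and higher conformal Yang--Mills equations, arXiv:2311.11458, 2023.

\bibitem{GPS}
A.~R. Gover, L.~J. Peterson and C. Sleigh, A conformally invariant Yang--Mills type energy and equation on 6-manifolds, {\it Commun. Contemp. Math.} 26, 2250078, 2024.

\bibitem{GH}
C.~R. Graham and K. Hirachi, The ambient obstruction tensor and $Q$-curvature, in {\it AdS/CFT Correspondence: Einstein Metrics and their Conformal Boundaries}, IRMA Lect. Math. Theor. Phys. 8, 59--71, 2005; arXiv:math/0405068.

\bibitem{GR}
C.~R. Graham and N. Reichert, Higher-dimensional Willmore energies via minimal submanifold asymptotics, {\it Asian J. Math.} 24, 571--610, 2020; arXiv:1704.03852.

\bibitem{GM}
M. Grigoriev and M. Markov, Boundary structure of gauge fields on asymptotically AdS spaces, arXiv:2512.06576, 2025.

\bibitem{Jiang}
W. Jiang, Critical connections and stability in higher conformal Yang--Mills theory, arXiv:2608.15628, 2026.

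\bibitem{ONeill}
B. O'Neill, {\it Semi-Riemannian Geometry}, Academic Press, New York, 1983.

\end{thebibliography}

\end{document}
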